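\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bT}{{\bf T}}
\newcommand{\Qb}{\overline{\bf Q}}
\newcommand{\Fb}{\overline{\bf F}_p}
\newcommand{\gr}{\mathfrak r}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gm}{\mathfrak m}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\vspace{3mm}}

\begin{document}

\title{Reciprocity law for compatible systems of mod $p$ Galois representations with images of order prime to $p$}
\author{Claude}
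\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We classify the integral compatible systems of mod $p$ Galois representations of a number field, of any dimension, whose images have order prime to $p$ (or are solvable) at a set of places of positive upper density. They are sums of systems induced from twists of Artin representations by Hecke characters. Khare treated the case where all the images are abelian. We assume no bound on weights, on conductors, or on the size of Frobenius eigenvalues. The last section proves a reciprocity law for the solvable constituents of an arbitrary integral compatible system.

\section{Introduction}

The mod $p$ Galois representations attached to a motive have the same Frobenius polynomials as $p$ varies. Khare conjectured that, conversely, every compatible system of mod $p$ representations with integral Frobenius polynomials is motivic (Conjecture 1 of [K1]). The difficulty is that one is given no $p$-adic lift, and no information about the action of inertia at $p$. Here is the notion he introduced.

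\begin{definition}
Let $K,L$ be number fields, and let $S,T$ be finite sets of finite places of $K,L$ respectively. An $L$-rational strictly compatible system, or briefly a compatible system, is a family of continuous semisimple representations
$$\rho_\wp:G_K\rightarrow GL_n(\F_\wp),$$
indexed by the finite places $\wp\notin T$ of $L$, together with monic polynomials $f_r\in L[X]$, indexed by the primes $r\notin S$ of $K$. Writing $p$ for the characteristic of the residue field $\F_\wp$, we require that
\begin{itemize}
\item $\rho_\wp$ is unramified at each $r\notin S$ prime to $p$;
\item for such $r$, if $f_r$ is integral at $\wp$ then it reduces to the characteristic polynomial of $\rho_\wp(\Frob_r)$.
\end{itemize}
\end{definition}

The abelian systems were determined in [K1] for $n=1$ and in [K2] for all $n$.

\begin{theorem}[Khare]\label{khare}
If every $\rho_\wp$ has abelian image, then the system is a sum of one-dimensional systems attached to Hecke characters.
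\end{theorem}

B\"ockle [B] extended this to abelian systems over all global fields. Integral systems whose images have bounded order come from Artin representations, by an argument of Deligne and Serre (see Proposition 2 of [K1]). Serre [S2] obtained Hecke characters from infinitely many abelian members, given bounds on conductors and on inertial weights. Jones [J] proved a theorem on power maps that is close to the case $K=L=\Q$, $n=1$, and that needs only a set of primes of positive upper density. For $\wp$-adic systems, where transcendence theory is available, abelian summands and potentially abelian quotients are studied by B\"ockle and Hui in [BH1] and [BH2].

We treat the whole class of systems that ought to come from potentially abelian motives. All number fields are taken inside $\Qb$. We fix an extension of each $\wp$ to $\Qb$, and regard $\rho_\wp$ as a representation over the residue field $\Fb$. ``Almost all'' means all but finitely many.

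\begin{definition}
Let $E/K$ be a finite extension, $\psi$ an algebraic Hecke character of $E$ with $\wp$-adic characters $\psi_{\wp,\infty}$, and $\tau$ an Artin representation of $G_E$ over $\Qb$. The semisimplified reductions $W_\wp$ of $\Ind_E^K(\psi_{\wp,\infty}\otimes\tau)$ form a {\bf basic system} $W$. A compatible system is of {\bf Hecke--Artin type} if there are basic systems $W_1,\dots,W_k$ with $\rho_\wp\simeq\bigoplus_jW_{j,\wp}$ for almost all $\wp$.

A compatible system is {\bf almost integral} if there is a finite set $T_0$ of rational primes such that every $f_r$ is integral away from $T_0$ and the residue characteristic of $r$.
\end{definition}

Almost integrality is already contemplated after Definition 1 of [K1]. It holds for integral systems, and for every system that lifts to a strictly compatible $\wp$-adic system. Our main result is the following.

\begin{theorem}\label{main}
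For a compatible system $\{\rho_\wp\}$ the following are equivalent.
\begin{itemize}
\item[(a)] It is of Hecke--Artin type.
\item[(b)] It is almost integral, and $\rho_\wp(G_K)$ has order prime to $p$ for a set of places $\wp$ of positive upper natural density.
\item[(c)] For some finite extension $F/K$, the group $\rho_\wp(G_F)$ is abelian for a set of places $\wp$ of positive upper natural density.
\end{itemize}
When these hold, the $W_j$ can be chosen with $W_{j,\wp}$ irreducible for almost all $\wp$, and $\rho_\wp\simeq\bigoplus_jW_{j,\wp}$ for every $\wp\notin T$.
\end{theorem}

The implication (c)$\Rightarrow$(a), with the last sentence, contains Theorem \ref{khare}. The main point is (b)$\Rightarrow$(a). Basic systems are motivic (see [Sch] for the motives of Hecke characters), so this proves Conjecture 1 of [K1] for systems with images of order prime to $p$.

By Jordan's theorem such a $\rho_\wp$ becomes abelian over an extension of $K$ of bounded degree. This does not reduce the problem to Theorem \ref{khare}, because the extension may be ramified at $p$ and so may vary with $\wp$. Nor need it be solvable, so class field theory does not describe it. We first prove that all the $f_r$ split over one number field, after enlarging $K$. We then compare two members of the system on a commutator, and find that inertia at $p$ cannot permute the relevant eigenspaces. What remains is a problem about characters, which we solve with a determinant estimate.

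\begin{cor}\label{cor}
Let $\{\rho_\wp\}$ be an almost integral compatible system.

1. If $\rho_\wp$ has solvable image for a set of places of positive upper density, then the system is of Hecke--Artin type. In particular it has bounded conductor, and it lifts to a strictly compatible $\wp$-adic system after enlarging $L$ and $S$.

2. If the system is not of Hecke--Artin type, then $p$ divides the order of $\rho_\wp(G_K)$ for a set of places of density one. If also $n=2$, the image contains $SL_2(\F_p)$ for a set of places of density one.
\end{cor}

Several of our tools are borrowed. The use of Frobenius eigenvalues that generate torsion-free groups, and of the variety of characteristic polynomials with its Galois action, follows Serre [S3] and Larsen--Pink [LP]. Proposition \ref{sieve} combines Laurent's interpolation determinants (see [W]) with the idea of Gallagher's larger sieve [G]. Kummer theory was brought to these questions in [K1], following Corrales and Schoof.

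In the last section we drop all hypotheses on the images, and show that solvable constituents come from finitely many basic systems outside a set of primes of density zero. We end with the questions that we cannot answer.

\section{Proof of theorem}

\subsection{Preliminaries}

Call a set of places {\it negligible} if its residue characteristics have natural density zero among the rational primes. A set of positive upper density is not negligible.

Let $F/K$ be finite and let $\gr$ be a prime of $F$ of residue degree $e$ over $r\notin S$. We write $f_\gr$ for the monic polynomial whose roots are the $e$th powers of those of $f_r$. If $F/K$ is Galois, the restrictions $\rho_\wp|_{G_F}$ form a compatible system with these polynomials.

A Hecke character of $F$ of type $a=(a_\sigma)$ is a homomorphism $\psi$ from the ideals prime to some modulus $\gm$ to $\Qb^*$ such that
$$\psi((x))=x^a:=\prod_{\sigma:F\rightarrow\Qb}\sigma(x)^{a_\sigma}\qquad(x\equiv1\bmod\gm).$$
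Here the $a_\sigma$ are integers, and the congruence includes total positivity. We identify two characters that agree at almost all primes. The following facts are standard (Chapter II of [S1], Section 4.1 of [K1]). A tuple $a$ is a type if and only if $x^a$ is a root of unity for every unit $x$. Characters of type $0$ have finite order. The values of $\psi$ lie in a number field, and $\psi(\gr)$ is a unit away from the residue characteristic of $\gr$. Finally $\psi_{\wp,\infty}(\Frob_\gr)=\psi(\gr)$ for $\gr\nmid\gm p$. We write $\psi_\wp$ for the reduction of $\psi_{\wp,\infty}$.

Thus a sum $W$ of basic systems has, at almost every $r$, a Frobenius polynomial that is independent of $\wp$ and integral away from the residue characteristic of $r$. If $\rho_\wp\simeq W_\wp$ for infinitely many $\wp$, this polynomial is $f_r$. The theorems of Cebotarev and Brauer--Nesbitt then give $\rho_\wp\simeq W_\wp$ for every $\wp\notin T$. Also, over a suitable finite Galois extension of $K$ every $W_\wp$ is a sum of characters. Hence (a) implies (b) and (c).

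\begin{lemma}\label{induce}
Let $F/K$ be finite Galois and $\psi$ a Hecke character of $F$. There are basic systems $W_1,\dots,W_k$ such that, for almost all $\wp$, the $W_{j,\wp}$ are irreducible and their sum is $\Ind_F^K\psi_\wp$.
\end{lemma}

\pf Let $E$ be the fixed field of the stabiliser in $\Gal(F/K)$ of the type $a$ of $\psi$. Then $x^a=(N_{F/E}x)^{a'}$ for some $a'$. Evaluating at units of $E$ shows that $a'$ is the type of a Hecke character $\psi'$ of $E$. So $\psi=(\psi'\circ N_{F/E})\epsilon$ with $\epsilon$ of finite order. Decompose $\Ind_F^E\epsilon$ into irreducibles $\tau_j$, and let $W_j$ be given by $(E,\psi',\tau_j)$.

It remains to check irreducibility. For large $p$ the reduction of $\tau_j$ is irreducible. Take $F'\supset F$, finite Galois over $K$, with $\tau_j$ trivial on $G_{F'}$. The group $G_{F'}$ acts on the $[E:K]$ blocks of the induced representation through Hecke characters of distinct types, and these have distinct reductions for almost all $\wp$. Mackey's criterion applies.
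\epf

Call a polynomial {\it neat} if its roots generate a torsion-free multiplicative group. Call a number field $F\supset K$ {\it neat} if it is Galois over $\Q$ and $f_\gr$ is neat for almost all primes $\gr$ of $F$. A Galois number field containing a neat one is neat.

\begin{lemma}\label{neat}
Suppose that the system is almost integral.

1. Neat fields exist.

2. Let $F$ be neat, $M\geq1$, and $\Psi$ a Hecke character of $F$ such that $\Psi(\gr)$ is the $M$th power of a root of $f_\gr$ for almost all $\gr$. Then there is a Hecke character $\psi$ of $F$ with the following property. For every sufficiently large finite extension $F'/F$ and almost all primes $\gr$ of $F'$, the number $\psi(N_{F'/F}\gr)$ is the unique root of $f_\gr$ whose $M$th power is $\Psi(N_{F'/F}\gr)$.
\end{lemma}

\pf Choose $\wp_1,\wp_2\notin T$ with distinct residue characteristics outside $T_0$. A root of unity that is $1$ modulo both $\wp_1$ and $\wp_2$ equals $1$. Over a field that trivialises $\rho_{\wp_1}$ and $\rho_{\wp_2}$, the roots of almost every $f_\gr$ are $1$ modulo both places. This proves 1.

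For 2, let $L'$ be a number field containing $L$, $F$ and the values of $\Psi$. If $f_\gr$ is neat, its root $\alpha$ with $\alpha^M=\Psi(\gr)$ is unique, so $\alpha\in L'$. Let $a$ be the type of $\Psi$. Choose such a prime $\gr=(x)$, with $\Psi(\gr)=x^a$, above a rational prime that splits completely in $F$ and is unramified in $L'$. Taking valuations in $\alpha^M=x^a$ shows that $M$ divides each $a_\sigma$. So there is a Hecke character $\psi$ of type $a/M$, and $\Psi\psi^{-M}$ has finite order. Let $F'$ trivialise $\rho_{\wp_i}$ and $\psi_{\wp_i}$ for $i=1,2$. For almost all primes $\gr$ of $F'$, the quotient of the root in question by $\psi(N_{F'/F}\gr)$ is a root of unity that is $1$ modulo $\wp_1$ and $\wp_2$.
\epf

We pass to the limit in $\wp$ by means of ultraproducts. Let $\cU$ be a non-principal ultrafilter on the places $\wp\notin T$. ``For most $\wp$'' will mean for all $\wp$ in some member of $\cU$. The field $\Omega=\prod\Fb/\cU$ is algebraically closed of characteristic zero, and the reduction maps embed $\Qb$ in it. The maps $x\mapsto x^{|\F_\wp|}$ define an automorphism $\Phi$ of $\Omega$, with fixed field $\Omega_0=\prod\F_\wp/\cU$. If $\sigma_\wp\in G_L$ is a Frobenius element at $\wp$, then on any given number field $\Phi$ agrees with $\sigma_\wp$ for most $\wp$.

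A finite union of negligible sets is negligible. Hence every non-negligible set $P$ belongs to an ultrafilter with no negligible member. We call such an ultrafilter {\it adapted} to $P$.

An element of $GL_n(\Omega)$ with neat characteristic polynomial lies in the identity component of every algebraic subgroup that contains it. Indeed the Zariski closure of the group it generates is the product of a torus and a connected unipotent group.

\subsection{Characters}

\begin{prop}\label{sieve}
Let $\Lambda$ be a subgroup of $(\Qb^*)^D$ whose image under every non-trivial character of ${\bf G}_m^D$ has infinite rank, and let $\epsilon>0$. There is a finitely generated $\Lambda_0\subset\Lambda$ with the following property. For $Z\geq1$, only $O(Z^{1/D+\epsilon})$ rational primes lie below a place of $\Qb$ modulo which $\Lambda_0$ has at most $Z$ elements.
\end{prop}

\pf We use Philippon's zero estimate in the following form (Theorem 5.1 of [W]). Let $\Sigma\subset(\Qb^*)^D$ be finite and contain the identity. Suppose a non-zero polynomial of degree at most $\Delta$ in each variable vanishes at all products of $D$ elements of $\Sigma$. Then $\Sigma$ meets at most $c\Delta^D$ cosets of some proper subtorus, where $c$ depends only on $D$.

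Fix an integer $\mu>1/\epsilon$. For finitely generated $\Lambda_0\subset\Lambda$, consider the $a\in\Q^D$ for which the linear map $\Lambda_0\otimes\Q\rightarrow\Qb^*\otimes\Q$, $y\mapsto y^a$, has rank less than $\mu$. They form a Zariski closed set, defined by the vanishing of minors. These sets shrink as $\Lambda_0$ grows, and their intersection is $\{0\}$. By the Noetherian property one of them is $\{0\}$. Fix this $\Lambda_0$, with generators $\lambda_1,\dots,\lambda_m$ whose coordinates lie in a number field $k$.

Let $\Delta$ be the least integer with $N:=\Delta^D\geq2Z$, and $B$ the least integer with $B^\mu>cN$, both positive. The set $\Sigma=\{\prod\lambda_i^{b_i}:0\leq b_i<B\}$ meets at least $B^\mu$ cosets of each proper subtorus, because that subtorus is killed by a non-trivial character. By the zero estimate there are $N$ points $y$, each a product of $D$ elements of $\Sigma$, such that the $N\times N$ matrix $(y^\nu)$, with $\nu\in\{0,\dots,\Delta-1\}^D$, is invertible.

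Let $q$ be a common denominator for the coordinates of the $\lambda_i$, and multiply the matrix by $q^{mD^2B\Delta}$. Its entries become integers of $k$ with all conjugates bounded by $\exp(O(B\Delta))$. Its determinant $\delta\neq0$ therefore satisfies $\log|N_{k/\Q}\delta|=O(NB\Delta)$. Suppose $\Lambda_0$ has at most $Z$ elements modulo a place above $p$. The rows then fall into at most $N/2$ classes modulo that place. Subtracting congruent rows shows that $p$ divides $N_{k/\Q}\delta$ to order at least $N/2$. The number of such $p$ is thus $O(B\Delta)=O(Z^{1/\mu+1/D})$.
\epf

No integrality is assumed in the next two statements.

\begin{prop}\label{limit}
Let $F\supset K$ be finite Galois over $\Q$, let $M_0\geq1$, and let $\cU$ be adapted to $P$. For $\wp\in P$ let $\chi_\wp:G_F\rightarrow\Fb^*$ be a character such that each $\chi_\wp(g)$ is the $M_0$th power of an eigenvalue of $\rho_\wp(g)$. Put $\varphi(\gr)=(\chi_\wp(\Frob_\gr))_\wp\in\Omega$. Then some positive power of $\varphi$ agrees with a Hecke character of $F$ at almost all primes.
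\end{prop}

\pf The character $\chi_\wp$ kills $G_F\cap\ker\rho_\wp$, so it is unramified outside $S$ and $p$. Each $\varphi(\gr)$ is a power of a root of $f_\gr$, so it is algebraic of degree at most $n$ over $L$. Extend $\varphi$ multiplicatively to ideals prime to $S$. Put $d=[F:\Q]$, let $\cX\subset F^*$ be the group of elements prime to $S$, and define
$$j:\cX\rightarrow(\Qb^*)^{d+1},\qquad j(x)=\big((\sigma x)_\sigma,\ \varphi((x))\big).$$

\noindent{\bf Claim:} If $\cX_0\subset\cX$ is finitely generated, then $j(\cX_0)$ has $O(p^d)$ elements modulo $\wp$ for all $\wp$ in some non-negligible set.

\vspace{2mm}

For most $\wp$ we have $\varphi((x))\equiv\chi_\wp((x))$ on $\cX_0$. The order of $\chi_\wp$ divides $p^e-1$, where $e=n!\,[L:\Q]!$. For a fixed prime $q$, the density of the $p$ with $q^k\mid p^e-1$ tends to $0$ as $k$ grows. So we can pass to a non-negligible subset on which the $q$-part of the order of $\chi_\wp$ is bounded for each $q$ below $S$. On this subset $\chi_\wp$ is a ray class character modulo $\gm p$, with $\gm$ fixed and supported on $S$ and infinity. Then $j(x)$ modulo $\wp$ depends only on the class of $x$ modulo $\gm p$. This proves the claim.

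For $a\neq0$ the map $x\mapsto x^a$ has image of infinite rank on $\cX$, as one sees from generators of principal primes split over $\Q$. Suppose every non-trivial character had infinite rank on $j(\cX)$. By Proposition \ref{sieve}, for suitable $\cX_0$ the set in the claim would lie above only $O(X^{d/(d+1)+d\epsilon})$ primes $p\leq X$. For small $\epsilon$ this is absurd. So there are $a\in\Z^d$ and an integer $b>0$ such that
$$\theta(x)=\varphi((x))^b\,x^{-a}$$
has image of finite rank.

Suppose that some value $\beta=\theta(x_0)$ is not a root of unity. Every $x\mapsto x^{a'}$ with $a'\neq0$ still has infinite rank on $\ker\theta$. Embed $\ker\theta$ in $(\Qb^*)^d$ by $x\mapsto(\sigma x)_\sigma$, and let $\cX_1$ be the subgroup given by Proposition \ref{sieve}. Apply the claim to the group generated by $\cX_1$ and $x_0$. As $\theta$ is a monomial in the coordinates of $j$ and is trivial on $\cX_1$, we get
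$$|j(\cX_1)\bmod\wp|\cdot{\rm ord}(\beta\bmod\wp)=O(p^d)$$
on a non-negligible set. Consider the primes $p\leq X$ below this set. Those for which $\beta$ has order at most $X^{1/3}$ number $O(X^{2/3})$, as one sees from the height of $\prod_{k\leq X^{1/3}}(\beta^k-1)$. For the others $j(\cX_1)$ has $O(X^{d-1/3})$ elements modulo $\wp$, so they number $O(X^{1-1/(3d)+d\epsilon})$. For small $\epsilon$ the set is therefore negligible, a contradiction.

So all values of $\theta$ are roots of unity. Taking $x$ to be a unit shows that $a$ is the type of a Hecke character $\Psi$. The quotient $\varphi^b/\Psi$ takes torsion values on a group of ideals of finite index, and hence at almost all primes. Its values at primes have bounded degree over $\Q$, so they have bounded order.
\epf

\begin{cor}\label{criterion}
Let $F/K$ be finite and $M_0\geq1$. Suppose that for each $\wp$ in a non-negligible set there are $n$ characters of $G_F$ whose values at every $g$ are the $M_0$th powers of the $n$ eigenvalues of $\rho_\wp(g)$. Then the system is of Hecke--Artin type, with the $W_{j,\wp}$ irreducible for almost all $\wp$.
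\end{cor}

\pf We may enlarge $F$, and we keep it Galois over $\Q$. Apply Proposition \ref{limit} to the $n$ families of characters, using one ultrafilter. We get $M\geq1$ and Hecke characters $\Psi_1,\dots,\Psi_n$ whose values at almost every $\gr$ are the $M$th powers of the $n$ roots of $f_\gr$. In particular the system is almost integral. By Lemma \ref{neat}, after enlarging $F$ there are Hecke characters $\psi_i$ with $f_\gr=\prod_i(X-\psi_i(\gr))$ for almost all $\gr$. Hence $\rho_\wp|_{G_F}\simeq\bigoplus_i\psi_{i,\wp}$ for every $\wp\notin T$.

Each irreducible constituent of $\rho_\wp$ is now a quotient of some $\Ind_F^K\psi_{i,\wp}$. So for almost all $\wp$ it belongs to one of the finitely many systems supplied by Lemma \ref{induce}. One sum $W$ of these systems satisfies $\rho_\wp\simeq W_\wp$ for infinitely many $\wp$, and therefore for all $\wp\notin T$.
\epf

In (c) we may take $F/K$ Galois, so that $\rho_\wp|_{G_F}$ is semisimple. The case $M_0=1$ of the corollary then proves (c)$\Rightarrow$(a), and the last sentence of Theorem \ref{main}.

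\subsection{Images of order prime to $p$}

Assume (b). We shall verify the hypothesis of Corollary \ref{criterion}, and for this we may replace $K$ by a neat field. Enlarge $S$ so that every $f_r$ is neat. Enlarge $T$ and $T_0$ so that $T$ is the set of places above $T_0$. Then $f_r$ reduces to the characteristic polynomial of $\rho_\wp(\Frob_r)$ whenever $\wp\notin T$ and $r\nmid p$. In particular the roots of $f_r$ are units away from $T_0$ and the residue characteristic of $r$.

Put $H_\wp=\rho_\wp(G_K)$, and let $P$ be the set of all $\wp$ with $p\nmid|H_\wp|$. Fix an element $\Frob_r\in G_K$ for each $r\notin S$. Given a non-principal ultrafilter $\cU$, put $\Gamma=\prod H_\wp/\cU\subset GL_n(\Omega_0)$ and let $\bG$ be its Zariski closure. The element $\gamma_r=(\rho_\wp(\Frob_r))_\wp$ has characteristic polynomial $f_r$, so it lies in $\bG^0$.

\vspace{3mm}

\noindent{\bf Step 1: A torus and a sign.} Let $Y\subset{\bf G}_m^n$ be the Zariski closure of the set of all orderings of the roots of all the $f_r$. Every element of $H_\wp$ is a Frobenius element, so for almost all $\wp$ its eigenvalues satisfy the reductions of a fixed finite set of equations for $Y$. Hence, for any $\cU$, the eigenvalues of each element of $\Gamma$, and so of $\bG$, form a point of $Y$. Let $\bT$ be a maximal torus of $\bG^0$, put in diagonal form. The semisimple part of each $\gamma_r$ is conjugate into $\bT$, so
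$$Y=\bigcup_{w\in S_n}w\bT.$$
Thus, up to a permutation of coordinates, $\bT\subset{\bf G}_m^n$ does not depend on $\cU$. We fix it. It is defined by monomial equations, so it makes sense over every field.

Call $y\in\bT$ {\it generic} if, for all $w\in S_n$, the relation $wy\in\bT$ implies $w\bT=\bT$, and the relation $wy=y$ implies that $w$ is the identity on $\bT$. Generic points form a dense open subset. Any reordering of a generic point that lies in $\bT$ is generic. Two coordinates of a generic point are equal only if they agree on all of $\bT$.

Call a polynomial $f$ over an algebraically closed field generic if $f=\prod(X-y_i)$ with $y$ generic. If an automorphism $\sigma$ of the field fixes $f$, then $\sigma y=wy$ for some $w\in S_n$. This $w$ preserves $\bT$, and its action on $\bT$ is determined by $\sigma$ and $y$. Let $\sgn(f,\sigma)=\pm1$ be its determinant on the character group of $\bT$. This is independent of the choice of $y$ and multiplicative in $\sigma$. So each generic $f_r$ gives a character $\sgn_r:G_L\rightarrow\{\pm1\}$.

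Suppose $r\nmid p$ and the reduction of $f_r$ modulo $\wp$ is generic. Order the roots of $f_r$ so as to form a point of $\bT$. The reduction of this point is generic, so the point itself is generic. Moreover $\sgn_r(\sigma_\wp)$ is the sign of the reduced polynomial under $x\mapsto x^{|\F_\wp|}$.

By the definition of $Y$ some $f_{r_0}$ is generic. We fix $r_0$ and put $\gamma_0=\gamma_{r_0}$.

\vspace{3mm}

\noindent{\bf Step 2: The characters $\sgn_r$ cut out a finite extension of $L$.} Suppose $P\in\cU$. A representation of a group of order prime to $p$ lifts to characteristic zero. So Jordan's theorem gives each $H_\wp$ with $\wp\in P$ a diagonalisable subgroup of bounded index. As $f_{r_0}$ is generic, we conclude:
\begin{equation}\label{torus}
\mbox{if $P\in\cU$, then $\bG^0$ is a torus with the same eigenspaces as $\gamma_0$.}
\end{equation}
The automorphism $\Phi$ fixes $\Gamma$, so it permutes these eigenspaces. If $\gamma_r$ acts on an eigenspace $V$ by $\alpha$, it acts on $\Phi(V)$ by $\Phi(\alpha)$. Identifying $\bG^0$ with $\bT$, we see that $\Phi$ acts on the eigenvalue tuples of all the $\gamma_r$ by one permutation. So for generic $f_r$ we have
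$$\sgn_r(\sigma_\wp)=\sgn_{r_0}(\sigma_\wp)$$
for most $\wp$. This holds for every non-principal $\cU$ containing $P$, and therefore for almost all $\wp\in P$.

Let $\delta>0$ be the upper density of $P$. Any finite number of the characters $\sgn_r\sgn_{r_0}$ cut out an extension of $L$ in which almost all places of $P$ split completely. Its degree is at most $1/\delta$, which proves the assertion.

Fix a finite Galois extension $E$ of $\Q$ that contains $K$, $L$ and the square roots of the roots of $f_{r_0}$, and such that every $\sgn_r$ is trivial on $G_E$. Let $P_E$ be the set of $\wp\notin T$ for which $p$ splits completely in $E$.

\vspace{3mm}

\noindent{\bf Step 3: Almost all places of $P_E$ lie in $P$.} We use the following part of Theorem A of Nori [N]. Let $H\subset GL_n(\F_p)$ be a subgroup, with $p$ large in terms of $n$. If a nilpotent matrix lies in the $\F_p$-span of the logarithms of the unipotent elements of $H$, then its exponential lies in $H$.

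Suppose $P_E\setminus P$ is infinite, and take $\cU$ containing it. Then $E\subset\Omega_0$. By Cebotarev's theorem, Step 1 and the choice of $E$,
\begin{equation}\label{plus}
\sgn(f,\Phi)=1\quad\mbox{whenever $f=\det(X-\gamma)$ is generic and $\gamma\in\Gamma$.}
\end{equation}
We construct an element that violates this.

The $\rho_\wp$ are semisimple, so $\Omega^n$ is a semisimple $\Gamma$-module, and $\bG^0$ is a reductive group defined over $\Omega_0$. Take a maximal torus containing the semisimple part of $\gamma_0$. By genericity its eigenspaces are the generalised eigenspaces of $\gamma_0$. So $\gamma_0$ centralises this torus and hence belongs to it. The eigenspaces are defined over $\Omega_0$, since the eigenvalues lie in $E$. In a suitable basis of $\Omega_0^n$ the torus is therefore $\bT$, and $\bG^0$ is split.

The group $\Gamma$ contains a non-trivial unipotent element. The logarithms of its unipotent elements span a $\bG$-stable subspace of ${\rm Lie}\,\bG$. This is a non-central ideal, so it contains the root spaces of a pair of roots $\pm\xi$. By Nori's theorem $\Gamma$ contains the $\Omega_0$-points of the two root groups. Hence it contains $\kappa(SL_2(\Omega_0))$, where $\kappa:SL_2\rightarrow\bG^0$ is the homomorphism attached to $\xi$.

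The number $\xi(\gamma_0)$ is a ratio of roots of $f_{r_0}$, so it equals $a^2$ with $a\in E$. Put $z=\gamma_0\,\xi^\vee(a)^{-1}$. Then $z\in\Gamma\cap\bT$ and $\xi(z)=1$, so $z$ commutes with the image of $\kappa$. The point $y=z\,\xi^\vee(b)$ is generic for $b=a$, and hence for almost all $b\in\Omega^*$. The equation $\Phi(b)=b^{-1}$ has infinitely many solutions, since $b^{p+1}=1$ has $p+1$ solutions in $\Fb$. Choose a solution $b\neq\pm1$ with $y$ generic, and choose $s\in SL_2(\Omega_0)$ of trace $b+b^{-1}$. The element $z\kappa(s)$ of $\Gamma$ is conjugate to $y$. But $\Phi(y)=z\,\xi^\vee(b^{-1})$ is the image of $y$ under the reflection in $\xi$. This reflection is induced by a permutation of the coordinates and has determinant $-1$, contradicting (\ref{plus}).

\vspace{3mm}

\noindent{\bf Step 4: Every $f_r$ splits over $E$.} Let $P_E\in\cU$. By Step 3, (\ref{torus}) applies. The eigenspaces of $\gamma_0$ are defined over $\Omega_0$ and $\gamma_r$ is scalar on each, so the roots of $f_r$ lie in $\Omega_0$. As $\cU$ is arbitrary, $f_r$ splits over $\F_\wp$ for almost all $\wp\in P_E$. So $f_r$ splits modulo almost all primes of $E$ of degree one, and by Cebotarev's theorem it splits over $E$.

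\vspace{3mm}

\noindent{\bf Step 5: Inertia at $p$ preserves the eigenspaces.} Let $U\subset E^*$ be the finitely generated group of elements that are units away from $T_0$ and the residue characteristic of $r_0$. Put $e=[E:K]$, and let $\mathcal B\subset U$ be the set of numbers $(\alpha/\beta)^e$, where $\alpha\neq\beta$ are roots of $f_{r_0}$. By neatness these have infinite order. Choose a homomorphism $\lambda:U\rightarrow\Z$ that vanishes nowhere on $\mathcal B$, and a prime $\ell$ dividing no element of $\lambda(\mathcal B)$.

The group $U/U^\ell$ injects into $E^*/E^{*\ell}$. It therefore injects into $E(\zeta_\ell)^*/E(\zeta_\ell)^{*\ell}$, as $[E(\zeta_\ell):E]$ is prime to $\ell$. By Kummer theory and Cebotarev's theorem, there is a set of positive density of primes $\gp$ of $E(\zeta_\ell)$, split completely over $\Q$, whose power residue symbols satisfy
\begin{equation}\label{symbol}
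(u/\gp)_\ell=\zeta_\ell^{\lambda(u)}\qquad(u\in U).
\end{equation}
Fix one of them, $\gp'$, lying above $\wp'\notin T$ and $p'$. The places $\wp\notin T$ below the others form a non-negligible subset of $P_E$. For each of these fix a prime $\gp$ above it satisfying (\ref{symbol}), and let $\cU$ be adapted to this set. Put $M=[\bG:\bG^0]$. By (\ref{torus}), the following hold for most $\wp$:
\begin{itemize}
\item $\rho_\wp(\Frob_{r_0})$ is diagonalisable, and its eigenspaces $V_\alpha$ are indexed, through reduction modulo $\gp$, by the distinct roots $\alpha$ of $f_{r_0}$;
\item $H_\wp$ permutes the $V_\alpha$;
\item for all $h\in H_\wp$, the element $h^M$ acts on each $V_\alpha$ as a scalar.
\end{itemize}
Take such a $\wp$, with $p\neq p'$ and $p$ not below $S$. Let $\iota\in G_K$ lie in an inertia group above $p$. Both $\iota$ and $\Frob_{r_0}^e$ lie in $G_E$, so their commutator
$$c=\iota\,\Frob_{r_0}^e\,\iota^{-1}\Frob_{r_0}^{-e}$$
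is trivial on the ray class field of $E$ modulo $pp'$. Also $\rho_{\wp'}(c)=1$, because $\rho_{\wp'}(\iota)=1$.

Choose $r\notin S$, prime to $pp'$, with Frobenius class that of $c$ in the compositum of this ray class field and the fields cut out by $\rho_\wp$ and $\rho_{\wp'}$. A prime of $E$ above $r$ has a generator $x\equiv1\bmod pp'$, and the conjugates of $x$ generate all primes of $E$ of the same residue characteristic. By Step 4 each root of $f_r$ therefore has the form $ux^a$ with $u\in U$, and it is congruent to $u$ modulo both $\gp$ and $\gp'$. Since $\rho_{\wp'}(c)=1$, we have $u\equiv1\bmod\gp'$. Now (\ref{symbol}) for $\gp'$ gives $\ell\mid\lambda(u)$, and then (\ref{symbol}) for $\gp$ shows that $u$ is an $\ell$th power modulo $\gp$. So every eigenvalue of $\rho_\wp(c)$ is an $\ell$th power in $\F_p^*$.

If $\iota$ carried $V_\alpha$ to $V_\beta$ with $\alpha\neq\beta$, then $c$ would act on $V_\beta$ by $(\alpha/\beta)^e$ modulo $\gp$. By (\ref{symbol}) and the choice of $\ell$, this is not an $\ell$th power. Hence $\iota$ preserves every $V_\alpha$.

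\vspace{3mm}

We can now finish. For a non-negligible set of $\wp$, the action of $G_K$ on the set of the $V_\alpha$ cuts out an extension of degree at most $n!$ that is unramified outside $S$. By Hermite's theorem all these extensions lie in one number field $F$. For $g\in G_F$, every eigenvalue of $g$ on $V_\alpha$ has $(Mn!)$th power equal to
$$\det(g|V_\alpha)^{Mn!/\dim V_\alpha},$$
because $g^M$ is scalar on $V_\alpha$. This expression is a character of $G_F$. So Corollary \ref{criterion} applies with $M_0=Mn!$, and Theorem \ref{main} is proved.
\epf

\noindent{\bf Proof of Corollary \ref{cor}:} By Mal'cev's theorem (Chapter 3 of [We]), a solvable completely reducible linear group of degree at most $n$ over an algebraically closed field has a diagonalisable normal subgroup of index at most some $J=J(n)$. So a solvable $\rho_\wp(G_K)$ has order prime to $p$ once $p>J$, and Theorem \ref{main} applies. The induced $\wp$-adic representations provide the lift and bound the conductor. This proves 1. Part 2 follows from Theorem \ref{main}, since places of degree one have density one, and a semisimple subgroup of $GL_2(\F_p)$ of order divisible by $p$ contains $SL_2(\F_p)$ (Proposition 15 of [S2]).
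\epf

\section{Solvable constituents of arbitrary systems}

It is observed in [K2] that decompositions of the individual $\rho_\wp$ are not known to fit together into compatible systems. We show that the solvable pieces do come from finitely many compatible systems, apart from a negligible set of places. This is a mod $p$ counterpart of the theorem of [BH1] that abelian summands of rational $\wp$-adic representations are locally algebraic.

\begin{theorem}\label{const}
Let $\{\rho_\wp\}$ be any almost integral compatible system. There are basic systems $W_1,\dots,W_k$ such that, for $\wp$ outside a negligible set, every irreducible constituent of $\rho_\wp$ with solvable image is isomorphic to one of the $W_{j,\wp}$.
\end{theorem}

In this setting ramification at $p$ is controlled by Artin reciprocity.

\begin{prop}\label{moving}
Let $K$ be a number field, $S$ a finite set of its primes, and $Q$ a set of rational primes. For $p\in Q$ let $K_p/K$ be a solvable Galois extension of bounded degree, unramified outside $S$ and $p$, and ramified at some prime above $p$. Suppose that every prime $r\notin S$ splits completely in $K_p$ for almost all $p\in Q$. Then $Q$ has density zero.
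\end{prop}

\pf By Hermite's theorem there are finitely many possibilities for the largest subextension $F$ of $K_p/K$ that is unramified above $p$. The extension $K_p/F$ has a cyclic subextension of prime degree $\ell$, which must be ramified above $p$. We may suppose that $F$ and $\ell$ do not depend on $p$. Enlarging $F$ and discarding finitely many $p$, we may also suppose that $F$ is Galois over $\Q$, with group $G$, and contains $\zeta_\ell$. So we have characters $\epsilon_p$ of $G_F$ of order $\ell$ that are unramified outside $S$ and $p$ and ramified above $p$. For each $\gr$ not above $S$ we have $\epsilon_p(\Frob_\gr)=1$ for almost all $p\in Q$.

Choose principal primes $(x_1),\dots,(x_m)$ of $F$, not above $S$, lying over distinct rational primes that split completely in $F$. We take the $x_j$ to be $\ell$th powers locally at $S$ and at infinity, which is a congruence condition. The $\sigma(x_j)$, for $\sigma\in G$ and $1\leq j\leq m$, form a basis of a subspace $B$ of $F^*/F^{*\ell}$. The field $F_m=F(B^{1/\ell})$ is Galois over $\Q$, and $A=\Gal(F_m/F)$ equals ${\rm Hom}(B,\mu_\ell)$.

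Let $p\in Q$ be large, and let $g\in\Gal(F_m/\Q)$ be the Frobenius of a prime above $p$. Let $\gp$ be the prime of $F$ below it, $t$ the image of $g$ in $G$, and $e$ the order of $t$. Then $g^e\in A$ is the symbol $(\,\cdot\,/\gp)_\ell$. The primes above $p$ are the $\sigma^{-1}\gp$, where $\sigma$ runs through fixed representatives of $\langle t\rangle\backslash G$. On units, the local components of $\epsilon_p$ at these primes are powers of the residue symbols, and they are not all trivial. Artin reciprocity for the $x_j$ therefore gives a non-zero vector $(c_\sigma)$ over $\F_\ell$ such that
\begin{equation}\label{rec}
g^e(y_j)=1\quad(1\leq j\leq m),\qquad\mbox{where }y_j=\prod_\sigma\sigma(x_j)^{c_\sigma}.
\end{equation}

Fix $t$ and $(c_\sigma)$, and write $t(\zeta_\ell)=\zeta_\ell^\omega$. Replacing $g$ by $hg$ with $h\in A$ multiplies $g^e(y_j)$ by $h(y_j')$, where $y_j'=\prod_{0\leq k<e}(t^{-k}y_j)^{\omega^k}$. The elements $t^{-k}\sigma$ of $G$ are distinct, so the $y_j'$ are linearly independent in $B$. Thus (\ref{rec}) holds for a proportion $\ell^{-m}$ of the $g$ above $t$. Summing over $(c_\sigma)$ and using Cebotarev's theorem, we find that $Q$ has upper density at most $\ell^{|G|-m}$. Let $m$ tend to infinity.
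\epf

\begin{lemma}\label{fixed}
For an almost integral system there is a neat field $F$ such that, for $\wp$ outside a negligible set, every irreducible constituent $\pi$ of $\rho_\wp$ with solvable image restricts to a sum of characters of $G_F$.
\end{lemma}

\pf Let $H$ be the image of $\pi$, and let $A$ be a diagonalisable normal subgroup of index at most $J$, given by Mal'cev's theorem. The elements of $H$ that are scalar on each eigenspace of $A$ form a diagonalisable normal subgroup $C\supset A$. Let $K_\pi/K$ be the extension with group $H/C$. If $p>J$, every $h\in H$ is semisimple and $h^{J!}\in A$. If moreover distinct eigenvalues of $h$ have distinct $J!$th powers, then $h$ is a polynomial in $h^{J!}$, and so $h\in C$.

Let $K'$ be a neat field. By what was just said, a prime $\gr$ of $K'$ with $f_\gr$ neat splits completely in $K'K_\pi$ for almost all $\wp$ and all $\pi$. Proposition \ref{moving}, applied over $K'$, shows that the $\wp$ for which some $K_\pi$ is ramified above $p$ form a negligible set. So it suffices that $F$ contain $K'$ and all extensions of $K$ of degree at most $J$ that are unramified outside $S$.
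\epf

\noindent{\bf Proof of Theorem \ref{const}:} Take $F$ as in Lemma \ref{fixed}. Let $\mathcal H$ be the set of Hecke characters $\psi$ of $F$ with $f_\gr(\psi(\gr))=0$ for almost all $\gr$. By neatness, members of $\mathcal H$ of the same type are equal. Characters of distinct types take distinct values at suitable principal primes split over $\Q$. So $|\mathcal H|\leq n$. By Lemmas \ref{induce} and \ref{fixed}, it suffices to show that outside a negligible set every one-dimensional constituent of $\rho_\wp|_{G_F}$ is $\psi_\wp$ for some $\psi\in\mathcal H$.

Suppose instead that for $\wp$ in a non-negligible set $P$ there is a one-dimensional constituent $\chi_\wp$ not of this form. Let $\cU$ be adapted to $P$, and define $\varphi$ as in Proposition \ref{limit}. That proposition and Lemma \ref{neat} give a Hecke character $\psi$ of $F$, a neat field $F'\supset F$ and a finite set $S'$ of primes of $F'$ with the following property. For $\gr\notin S'$ the polynomial $f_\gr$ is neat, and
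$$\varphi(N_{F'/F}\gr)=\psi(N_{F'/F}\gr)$$
is one of its roots. We include in $S'$ the primes above $S$ and the modulus of $\psi$. Let $\nu\geq1$ be the least multiplicity of this root for $\gr\notin S'$, attained at $\gr_0$.

Write $\rho_\wp|_{G_F}\otimes\psi_\wp^{-1}=\eta_\wp\oplus\rho_\wp'$, where $\eta_\wp=\chi_\wp\psi_\wp^{-1}$. Let $\bG\subset GL_1\times GL_{n-1}$ be the Zariski closure of the ultraproduct of the images of $G_{F'}$, with projections $\eta$ and $\rho'$. By Cebotarev's theorem and almost integrality, every element of $\bG$ has the eigenvalue $1$ with multiplicity at least $\nu$. The element $\gamma$ given by $\Frob_{\gr_0}$ lies in $\bG^0$, as its eigenvalues are ratios of roots of $f_{\gr_0}$. We have $\eta(\gamma)=1$, so $\rho'(\gamma)$ has the eigenvalue $1$ with multiplicity $\nu-1$. The open subset of $\bG^0$ on which $\rho'$ has the eigenvalue $1$ with multiplicity less than $\nu$ is therefore dense. On this subset $\eta=1$. So $\eta$ is trivial on $\bG^0$, and the $\eta_\wp$ have bounded order for $\wp$ in a non-negligible set $P'\subset P$.

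Fix $\gr\notin S'$. For almost all $\wp\in P'$ the value $\eta_\wp(\Frob_\gr)$ is the reduction of a ratio of roots of $f_\gr$, and it has bounded order. By neatness it equals $1$ for almost all $\wp\in P'$. Apply Proposition \ref{moving} to the cyclic extensions of $F'$ cut out by the $\eta_\wp$. It shows that infinitely many of the $\eta_\wp|_{G_{F'}}$ are unramified outside $S'$. By Hermite's theorem, infinitely many $\eta_\wp$ are then reductions of a single character $\epsilon$ of $G_F$ of finite order. So $\chi_\wp=(\psi\epsilon)_\wp$ for infinitely many $\wp\in P$. This forces $\psi\epsilon\in\mathcal H$, contrary to the choice of the $\chi_\wp$.
\epf

Theorem \ref{main} characterises the systems of Hecke--Artin type, but the conjectures of [K1] suggest that its conditions can be weakened further. We have not been able to settle the following.

\vspace{3mm}

\noindent{\bf Question:} In Theorem \ref{main}, can a set of positive upper density be replaced by an arbitrary infinite set of places? Is almost integrality automatic in (b), as it is in (c)?

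\section{References}

\noindent [B] B\"ockle, G., {\it Algebraic Hecke characters and strictly compatible systems of abelian mod $p$ Galois representations over global fields}, Manuscripta Math. 140 (2013).

\vspace{3mm}

\noindent [BH1] B\"ockle, G., and Hui, C.-Y., {\it Weak abelian direct summands and irreducibility of Galois representations}, arXiv:2404.08954.

\vspace{3mm}

\noindent [BH2] B\"ockle, G., and Hui, C.-Y., {\it On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems}, arXiv:2602.16452.

\vspace{3mm}

\noindent [G] Gallagher, P. X., {\it A larger sieve}, Acta Arith. 18 (1971), 77--81.

\vspace{3mm}

\noindent [J] Jones, N., {\it A local-global principle for power maps}, available on arXiv.

\vspace{3mm}

\noindent [K1] Khare, C., {\it Compatible systems of mod $p$ Galois representations and Hecke characters}, Math. Res. Lett. 10 (2003), 71--83; numbering as in arXiv:math/0210390.

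\vspace{3mm}

\noindent [K2] Khare, C., {\it Reciprocity law for compatible systems of abelian mod $p$ Galois representations}, Canad. J. Math. 57 (2005), 1215--1223.

\vspace{3mm}

\noindent [LP] Larsen, M., and Pink, R., {\it On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992), 603--636.

\vspace{3mm}

\noindent [N] Nori, M., {\it On subgroups of $GL_n(\F_p)$}, Invent. Math. 88 (1987), 257--275.

\vspace{3mm}

\noindent [Sch] Schappacher, N., {\it Periods of Hecke characters}, Lecture Notes in Math. 1301, Springer, 1988.

\vspace{3mm}

\noindent [S1] Serre, J-P., {\it Abelian $\ell$-adic representations and elliptic curves}, Addison-Wesley, 1989.

\vspace{3mm}

\noindent [S2] Serre, J-P., {\it Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\vspace{3mm}

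\noindent [S3] Serre, J-P., {\it Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, in Collected Papers IV, Springer, 2000.

\vspace{3mm}

\noindent [W] Waldschmidt, M., {\it Diophantine approximation on linear algebraic groups}, Grundlehren 326, Springer, 2000.

\vspace{3mm}

\noindent [We] Wehrfritz, B. A. F., {\it Infinite linear groups}, Springer, 1973.

\end{document}
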